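\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Randomized selection: a short proof\\ of the Floyd--Rivest bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\Exp}{\mathrm{E}\,}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\Sel}{\textsc{Select}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of Kiwiel's theorem that the
algorithm \Sel\ of Floyd and Rivest finds the $k$th smallest of $n$
elements, ties allowed, in $n+\min\{k,n-k\}+O(n^{2/3}\ln^{1/3}n)$
expected comparisons.  One lemma describes a partitioning round for all
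$k$, and one linear inequality disposes of the recursion for all sampling
rules.  The lemma also yields Kiwiel's high probability bounds for
nonrecursive versions, with the same constants.
\end{abstract}

\section{Introduction}
\label{s:intro}
Let $X$ be a list of $n$ elements of a totally ordered set, possibly with
repetitions, and let $x_1^*\le\dots\le x_n^*$ be the same list sorted.  In
the \emph{selection problem} we are given $X$ and $k$, and must find
$x_k^*$ with few comparisons.

Linearly many comparisons suffice even in the worst case \cite{BFPRT}.  On
average, $n+\min\{k,n-k\}-O(1)$ are needed for distinct elements
\cite{CM}.  Floyd and Rivest \cite{FR} designed \Sel\ to attain this count
up to $o(n)$: it brackets $x_k^*$ between two members of a random sample
and discards what lies outside the bracket.  Their analysis had a gap; see
\cite{PRT} and \cite[Ex.~5.3.3--24]{Knu}.  Nonrecursive variants were
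analyzed for distinct elements in \cite[\S3.3]{MR}, in \cite{GS}, and by
Mehlhorn (see \cite[Rem.~5.4(d)]{Kiw}).  The textbook argument of
\cite{MR} is short, but it sorts the subproblems and gives a larger error
term, with failure probability $O(n^{-1/4})$.

Kiwiel \cite[Thm~4.1]{Kiw} proved that the recursive algorithm makes at
most
\[
n+\min\{k,n-k\}+O(n^{2/3}\ln^{1/3}n)
\]
expected comparisons on every input, with or without ties.  He also
treated other sample sizes, and obtained high probability bounds for
nonrecursive versions.  (For a journal account see \cite{KiwJ}; our
comparisons and statement numbers refer to the preprint \cite{Kiw}.)  His
proof uses a five-part lemma on ranks, a lemma on the partitioning cost,
and a lemma on the size of the remaining subproblem, which splits into
three cases and further subcases.  An induction then carries the error
term $f(n)$ through the recursion.  This needs estimates of $f$ at
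arguments of order $f(n)$ and two tuned numerical conditions, and it is
adapted to each sampling rule in turn.  The same plan is followed in
\cite{KiwI} for a more elaborate algorithm, which we do not consider.

Our aim is to prove the bounds of \cite{Kiw} at full strength without this
machinery.  Two observations make that possible.

First, instead of locating the pivots, we ask which elements they cut off
from $x_k^*$.  We show that the lower pivot is likely to cut off everything
far below rank $k$, and the upper pivot everything far above.  When $k$ is
close to $1$ or $n$, the corresponding statement is vacuous, so the
boundary cases need no argument of their own.  The same two statements
bound both the partitioning cost and the subproblem size.

Second, the error term need not enter the induction.  The subproblems have
expected total size $o(n)$, so any linear bound on their cost will do, and
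\Sel\ satisfies such a bound for that very reason.  The outcome is a single
estimate for general sample sizes, and each particular rule is handled by
substitution.

The ingredients are not new.  The tail bound is Hoeffding's \cite{Hoe}, and
we include a proof along the lines of Chv\'atal's \cite{Chv}, so that no
cited result is needed.  The window of ranks $k\pm2gn/s$ comes from
\cite{Kiw}.  Charging subproblems at a linear rate is how nonrecursive
versions are treated there, and feeding a crude bound back into a
recurrence is a standard device.  Our contribution is the shorter route
that the two observations provide.

We recall the algorithm in \S\ref{s:alg} and analyze one round of it in
\S\ref{s:prelim}.  The main theorem is proved in \S\ref{s:rec}, and
nonrecursive versions are covered in \S\ref{s:nonrec}.

Throughout, $m:=\min\{k,n-k\}$.  Elements are counted with multiplicity, a
comparison has three outcomes ($<$, $=$, $>$), and probabilities refer to
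the algorithm's random choices on a fixed input.

\section{The algorithm \Sel}
\label{s:alg}
We study the version of \cite[Alg.~2.1]{Kiw}.  Its parameters, for
$n\ge2$, are an integer sample size $s=s(n)$ with $1\le s\le n-1$ and a
real gap $g=g(n)>0$.

\begin{algorithm}[\Sel$(X,k)$]
\label{alg}
\leavevmode
\begin{description}
\itemsep0pt
\item[Step 1.] If $X$ has just one element, output it.
\item[Step 2.] Draw a sample $S$ of $s$ elements of $X$, uniformly and
without replacement.  Write $y_1^*\le\dots\le y_s^*$ for its members.
\item[Step 3.] By at most two recursive calls on $S$ or parts of $S$,
obtain the pivots $u:=y_{i_u}^*$ and $v:=y_{i_v}^*$, where
\[
i_u:=\max\{\lceil ks/n-g\rceil,1\},\qquad
i_v:=\min\{\lceil ks/n+g\rceil,s\}.
\]
\item[Step 4.] Split $X$ into the classes $x<u$, $x=u$, $u<x<v$, $x=v$ and
$x>v$.  For $k<n/2$, test $x$ against $v$, and spend a second test on $u$
only when $x<v$.  For $k\ge n/2$, test $x$ against $u$, and spend a second
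test on $v$ only when $x>u$.  No second tests are made when $u=v$.
\item[Step 5.] If the class sizes show that $x_k^*$ equals a pivot, output
that pivot.
\item[Step 6.] Otherwise let $\hat X$ be the class containing $x_k^*$, and
let $\hat k$ be $k$ minus the number of elements in lower classes.
\item[Step 7.] Output \Sel$(\hat X,\hat k)$.
\end{description}
\end{algorithm}

We put $\hat n:=|\hat X|$, with $\hat X:=\emptyset$ if the algorithm stops
at Step 5.

\begin{remarks}
\label{r:alg}
(a)
Every recursive call has fewer than $n$ elements, so by induction the
algorithm stops with the right answer.

(b)
As in \cite[Rem.~2.2(b)]{Kiw}, the sample is classified during Step 3, and
Step 4 tests only $X\setminus S$.  Thus Step 4 makes $n-s+b$ comparisons,
where $b\le n$ is the number of elements tested twice.

(c)
Say that a pivot $w$ \emph{cuts off} $x$ if $x\le w\le x_k^*$ or
$x_k^*\le w\le x$.  In that case $x\notin\hat X$, because a nonempty
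$\hat X$ contains $x_k^*$ and lies strictly on one side of $w$.
\end{remarks}

\section{Preliminary analysis}
\label{s:prelim}
In this section $n\ge2$, and $s$ and $g$ are arbitrary.  They enter the
estimates through
\[
d:=gn/s\qquad\text{and}\qquad\delta:=e^{-2g^2/s}.
\]
Here $d$ is the gap measured in ranks of $X$, and $\delta$ is a failure
probability.

\subsection{Sampling deviations}
We begin with the classical tail bound \cite{Hoe,Chv}.

\begin{lemma}
\label{l:tail}
Color $pn$ elements of $X$ red, and let $H$ count the red elements of $S$.
Then $\Prob[H\ge ps+g]\le\delta$.
\end{lemma}
\begin{proof}
Let $I_a$ indicate that the $a$th draw is red, and let $z:=4g/s$.  Any $j$
given draws are all red with probability at most $p^j$.  So expanding
$e^{zH}=\prod_a(1+(e^z-1)I_a)$ gives $\Exp e^{zH}\le e^{s\psi(z)}$, where
$\psi(z):=\ln(1-p+pe^z)$.  As $\psi(0)=0$, $\psi'(0)=p$ and
$\psi''=\psi'(1-\psi')\le1/4$, we have $\psi(z)\le pz+z^2/8$.  By Markov's
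inequality, $\Prob[H\ge ps+g]\le e^{-zg+sz^2/8}=\delta$.
\end{proof}

\subsection{Sample ranks and the cost of one round}
A quantile of the sample is close to the same quantile of the input.

\begin{lemma}
\label{l:rank}
If $t$ is real, $d<t\le n-d$ and $i:=\lceil ts/n\rceil$, then
\[
\Prob\bigl[\,x^*_{\lceil t-d\rceil}\le y_i^*\le
x^*_{\lceil t+d\rceil}\,\bigr]\ge1-2\delta.
\]
\end{lemma}
\begin{proof}
Color red the elements smaller than $x^*_{\lceil t-d\rceil}$.  There are at
most $t-d$ of them, so $ps+g\le ts/n\le i$; and if $y_i^*$ is red, then
$H\ge i$.  Now color red instead the elements larger than
$x^*_{\lceil t+d\rceil}$.  There are at most $n-t-d$ of them, so
$ps+g\le s-ts/n\le s-i+1$; and if $y_i^*$ is red, then $H\ge s-i+1$.  By
Lemma~\ref{l:tail}, under either coloring $y_i^*$ is red with probability
at most $\delta$.
\end{proof}

The next lemma contains all that we need to know about Steps 2--6.

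\begin{lemma}
\label{l:round}
$\Prob[\,b\le m+2d\text{ and }\hat n<4d\,]\ge1-4\delta$.  Moreover,
\[
\Exp b\le m+2d+2n\delta\qquad\text{and}\qquad\Exp\hat n\le4d+4n\delta.
\]
\end{lemma}
\begin{proof}
Let $l:=\lceil k-2d\rceil$ and $r:=\lceil k+2d\rceil$.  With $j$ ranging
over $1,\dots,n$, define the events
\[
\mathcal L:\ x_j^*\le u\le x_k^*\ \text{ for all }j\le l,\qquad
\mathcal R:\ x_k^*\le v\le x_j^*\ \text{ for all }j\ge r.
\]
Each fails with probability at most $2\delta$.  Indeed, $\mathcal L$ is
vacuous unless $k>2d$, and then Lemma~\ref{l:rank} applies to $t=k-d$, with
$i=i_u$.  Likewise $\mathcal R$ is vacuous unless $k+2d\le n$, and then the
lemma applies to $t=k+d$, with $i=i_v$.

If both events hold, every $x_j^*$ with $j\le l$ or $j\ge r$ is cut off, so
$\hat n\le r-l-1<4d$.  For $k<n/2$, second tests are spent only on elements
below $v$, so $\mathcal R$ alone gives $b\le r-1<k+2d$.  For $k\ge n/2$,
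they are spent only on elements above $u$, so $\mathcal L$ alone gives
$b\le n-l\le n-k+2d$.  This proves the first claim, and the other two
follow because $b\le n$ and $\hat n\le n$ always.
\end{proof}

\section{Analysis of the recursive version}
\label{s:rec}
Let $C_{nk}$ be the expected number of comparisons of \Sel$(X,k)$,
maximized over inputs $X$ of size $n$.

\subsection{General samples}
By Lemma~\ref{l:round}, the expected total size of the subproblems at Steps
3 and 7 is at most
\[
h(n):=2s+4d+4n\delta.
\]

\begin{theorem}
\label{t:gen}
If $h(n)=o(n)$, then $C_{nk}\le n+m+O(h(n))$, uniformly in $k$.
\end{theorem}
\begin{proof}
Let $K_n:=\max\{C_{jk}/j:1\le k\le j\le n\}$, so that $K_1=0$.  Given its
input, each recursive call has expected cost at most $K_{n-1}$ times its
size.  By Lemma~\ref{l:round}, Step 4 has expected cost at most $n+m+h(n)$.
Hence
\begin{equation}
C_{nk}\le n+m+(1+K_{n-1})h(n),
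\label{e:rec}
\end{equation}
and it remains to bound $K_n$.  Each $K_n$ is finite, by \eqref{e:rec} and
induction.  Choose $\bar n$ with $h(n)\le n/2$ for all $n>\bar n$.  For
such $n$, \eqref{e:rec} and $m\le n/2$ give
$C_{nk}/n\le2+K_{n-1}/2\le\max\{K_{n-1},4\}$.  Therefore
$K_n\le\max\{K_{\bar n},4\}$ for all $n$.
\end{proof}

\subsection{The samples of Floyd and Rivest}
We can now prove the main theorem, \cite[Thm~4.1]{Kiw}.

\begin{theorem}
\label{t:main}
Fix $\alpha>0$ and $\beta\ge1/6$.  Let $f(n):=n^{2/3}\ln^{1/3}n$,
\[
s:=\min\{\lceil\alpha f(n)\rceil,n-1\}\qquad\text{and}\qquad
g:=(\beta s\ln n)^{1/2}.
\]
Then for some constant $\gamma$ and all $1\le k\le n$,
\begin{equation}
C_{nk}\le n+\min\{k,n-k\}+\gamma f(n).
\label{e:main}
\end{equation}
\end{theorem}
\begin{proof}
For large $n$ we have $s=\lceil\alpha f(n)\rceil$, so
$d=n(\beta\ln n/s)^{1/2}\le(\beta/\alpha)^{1/2}f(n)$.  Also
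$n\delta=n^{1-2\beta}\le n^{2/3}$.  Thus $h(n)=O(f(n))=o(n)$, and
Theorem~\ref{t:gen} applies.  Small $n$ are absorbed in $\gamma$, since
$f(n)>0$ for $n\ge2$ and $C_{11}=0$.
\end{proof}

This completes the proof of the main result.  The rest of the paper reads
off its companions in \cite{Kiw}.

\subsection{Other samples}
For constants $\alpha,\beta>0$, let
\[
s:=\min\{\lceil\alpha\sigma\rceil,n-1\}\qquad\text{and}\qquad
g:=(\beta s\lambda)^{1/2},
\]
with $\sigma$ and $\lambda$ taken from a row of Table~\ref{tab}.  Rule 1 is
that of Theorem~\ref{t:main}, Rules 2--4 are those of
\cite[Rem.~4.2]{Kiw}, and Rule 5, modeled on \cite{Rei}, is that of
\cite[Thm~4.3]{Kiw}.  In Rule 2, any positive gap may be used for the
finitely many $n$ with $\theta s\le1$.

\begin{table}[ht]
\caption{Sampling rules.  Here $\theta>0$, $a>1$,
$0<\epsilon<\epsilon_s<1$ and
$\eta:=\max\{\epsilon_s,1+(\epsilon-\epsilon_s)/2\}$.}
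\label{tab}
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cllll}
\hline
Rule & $\sigma$ & $\lambda$ & $f(n)$ & Condition\\
\hline
1 & $n^{2/3}\ln^{1/3}n$ & $\ln n$ & $\sigma$ & $\beta\ge1/6$\\
2 & $n^{2/3}\ln^{1/3}n$ & $\ln\theta s$ & $\sigma$ & $\beta\ge1/4$\\
3 & $n^{2/3}\ln^{a/3}n$ & $\ln^an$ & $\sigma$ & none\\
4 & $n^{2/3}$ & $\ln n$ & $n^{2/3}\ln^{1/2}n$ & $\beta\ge1/6$\\
5 & $n^{\epsilon_s}$ & $n^\epsilon$ & $n^\eta$ & none\\
\hline
\end{tabular}
\end{center}
\end{table}

Call $n$ \emph{regular} if $s<n-1$ and, for Rule 2, also
$1<\theta s\le n$.  All large $n$ are regular.  For regular $n$ we have
$n\ge3$ and $s=\lceil\alpha\sigma\rceil$, and each row satisfies
$\sigma\le f(n)$ and $n^2\lambda\le\sigma f(n)^2$.  Consequently
\begin{equation}
s\le\alpha f(n)+1,\qquad d\le(\beta/\alpha)^{1/2}f(n),\qquad
\delta=e^{-2\beta\lambda}.
\label{e:par}
\end{equation}
For Rule 2, the last relation gives
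\begin{equation}
\delta=(\theta s)^{-2\beta}\le
(\alpha\theta)^{-2\beta}n^{-4\beta/3}\ln^{-2\beta/3}n.
\label{e:rule2}
\end{equation}

\begin{corollary}
The bound \eqref{e:main} holds for every rule of Table~\ref{tab}, with the
function $f$ and under the condition listed there.
\end{corollary}
\begin{proof}
We have $n\delta=O(n^{2/3})$ for Rules 1, 2 and 4, and $n\delta\to0$ for
Rules 3 and 5.  So $h(n)=O(f(n))$ by \eqref{e:par}, and
Theorem~\ref{t:gen} applies as before.
\end{proof}

\begin{remarks}
(a)
Inputs of size at most a fixed $n_{\rm cut}$ may be passed to any routine
of bounded expected cost, as in \cite[\S4.3]{Kiw}.  Just take
$\bar n\ge n_{\rm cut}$ in the proof of Theorem~\ref{t:gen}.

(b)
Step 3 may take $u:=v$ when $k\le d$, or $v:=u$ when $k+d>n$, as in
\cite[Rem.~3.7]{Kiw}.  This changes a pivot only when its event in
Lemma~\ref{l:round} is vacuous.
\end{remarks}

\section{Analysis of nonrecursive versions}
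\label{s:nonrec}
Now let Steps 3 and 7 call a routine that selects from $j$ elements in at
most $\gamma_Pj$ comparisons, where $\gamma_P\ge1$; that of \cite{BFPRT} is
an example.  Write $c_{nk}$ for the total number of comparisons.

\begin{theorem}
\label{t:nonrec}
For any $s$ and $g$, let $B:=n+m+(2\gamma_P-1)s+(4\gamma_P+2)d$.  Then
\[
\Prob[\,c_{nk}\le B\,]\ge1-4\delta\qquad\text{and}\qquad
\Exp c_{nk}\le B+(4\gamma_P+2)n\delta.
\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{l:round} to $c_{nk}\le n-s+b+\gamma_P(2s+\hat n)$.
\end{proof}

Substituting \eqref{e:par} gives the following.

\begin{corollary}
\label{c:nonrec}
For any rule of Table~\ref{tab}, any $\beta>0$ and any regular $n$,
\begin{gather*}
\Prob[\,c_{nk}\le n+m+\hat\gamma_Pf(n)\,]\ge1-4\delta,\\
\Exp c_{nk}\le n+m+\hat\gamma_Pf(n)+(4\gamma_P+2)n\delta,
\end{gather*}
where
$\hat\gamma_P:=(4\gamma_P+2)(\beta/\alpha)^{1/2}+
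(2\gamma_P-1)(\alpha+1/f(n))$.
\end{corollary}

For Rule 1, $\delta=n^{-2\beta}$, and $n\delta\le f(n)$ if $\beta\ge1/6$.
For Rule 2, $\delta$ obeys \eqref{e:rule2}, and
$n\delta\le(\alpha\theta)^{-2\beta}f(n)$ if $\beta\ge1/4$.  For Rule 5,
$\delta=e^{-2\beta n^\epsilon}$, and $n\delta\le f(n)$ once
$n^{1-\eta}e^{-2\beta n^\epsilon}\le1$.  These are parts (a), (b) and (c)
of \cite[Thm~5.1]{Kiw}, constants included.  In particular,
$n+\min\{k,n-k\}+o(n)$ comparisons suffice with probability at least
$1-4\delta$.

\begin{remarks}
(a)
If Steps 3 and 7 sort, in $O(j\ln j)$ comparisons for $j$ elements, take
$\gamma_P=O(\ln n)$ in Theorem~\ref{t:nonrec}.  The error term becomes
$O(f(n)\ln n)$, which is still $o(n)$.

(b)
The lemmas of \S\ref{s:prelim} hold, with the same proofs, if Step 4 tests
all of $X$, and also if $S$ is then drawn with replacement.  The cost of
Step 4 becomes $n+b$.  This does not affect \S\ref{s:rec}, and in the
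present section it turns $2\gamma_P-1$ into $2\gamma_P$.
\end{remarks}

\end{document}
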